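\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Exc}{Exc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title{Derived Reid's recipe in all dimensions}
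\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\SL_n(\C)$ be a finite abelian subgroup whose $G$-Hilbert scheme is a crepant resolution of $\C^n/G$. We extend Reid's recipe from $n=3$ to all $n$ and prove that it determines the Fourier--Mukai transform of $\cO_0\otimes\chi$ for every character $\chi$. The transform is a chain complex of line bundles built on the cones marked by $\chi$. The marking also yields a full strong exceptional collection on every compact toric stratum. For $n\geq4$ the transform of a non-trivial character need not be a shift of a sheaf.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subgroup $G\subset\SL_2(\C)$, the McKay correspondence matches the non-trivial irreducible representations of $G$ with the exceptional curves of the minimal resolution $Y$ of $\C^2/G$. The surface $Y$ is the moduli space of $G$-clusters, and its universal family defines an equivalence $\Psi\colon D^G(\C^2)\to D(Y)$. The curve $E$ attached to a representation $\chi$ is then singled out by the formula $\Psi(\cO_0\otimes\chi)\simeq\cO_E(-1)$, where $\cO_0$ is the skyscraper sheaf at the origin \cite{GV,KV}.

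By \cite{BKR} there is such an equivalence for $G\subset\SL_3(\C)$ too. For abelian $G$ the transforms $\Psi(\cO_0\otimes\chi)$ are governed by \emph{Reid's recipe} \cite{Reid,Craw}, which marks the compact toric curves and divisors of $Y$ with characters. For an isolated singularity, Cautis and Logvinenko \cite{CL} showed that each transform is a shift of a sheaf, and Logvinenko \cite[Theorem 1.2]{Log} read off its degree and support from the marking. In particular, a character marking a divisor or a single curve $E$ goes to $\cL_\chi^{-1}\otimes\cO_E$, where $\cL_\chi$ is the tautological line bundle. For divisors this goes back to \cite{CI}. Cautis, Craw and Logvinenko \cite[Theorem 1.2]{CCL} then computed the transforms for all abelian $G\subset\SL_3(\C)$, as a list of five cases. There are versions for dimer models \cite{BCQ,CHT}, and Craw, Lin and Yamagishi \cite{CLY} have proved that for every finite $G\subset\SL_3(\C)$ each non-trivial irreducible representation goes to a shift of a sheaf.

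These results, and the recipe itself, concern dimension three. In this paper $n\ge2$ is arbitrary, $G\subset\SL_n(\C)$ is a finite abelian subgroup, and $Y$ is the normalisation of the component of $G$-$\Hilb\C^n$ which contains the free orbits. \emph{Our only assumption is that $Y$ is a crepant resolution of $\C^n/G$.} This always holds for $n\leq3$. For $n\geq 4$ it is a real restriction, met for instance by $\frac1n(1,\dots,1)$ and by the groups of Examples \ref{ex-binary} and \ref{ex-impure}. The singularity need not be isolated. We check in Proposition \ref{prps-equiv} that $\Psi$ is still an equivalence.

The fan of $Y$ is given by a triangulation $\Sigma$ of the junior simplex. We identify a cone $\tau$ with its set of vertices, write $E_\tau$ for its orbit closure, and put $D_\tau=\sum_{e\in\tau}E_e$. Consider the monomials of character $\chi$ which are non-zero on the $G$-cluster at a general point of $E_\tau$. Their supports generate a simplicial complex $K_\tau(\chi)$ on $\{1,\dots,n\}$. Our extension of Reid's recipe is the rule
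\[
\chi\text{ marks }\tau\quad\Longleftrightarrow\quad
\widetilde H_{\dim E_\tau-1}\big(K_\tau(\chi)\big)\neq0 .
\]
Let $B_\chi\subset\Sigma$ consist of the cones marked by $\chi$ and their faces. For a subcomplex $B\subset\Sigma$ define
\[
\cK(B)=\Big[\cdots\to\bigoplus_{\tau\in B,\ |\tau|=2}\cO_Y(-D_\tau)\to
\bigoplus_{\tau\in B,\ |\tau|=1}\cO_Y(-D_\tau)\to\cO_Y\Big].
\]
Here $\cO_Y$ is in degree $0$, and the differential is the simplicial boundary, made of the natural inclusions.

\begin{theorem}\label{thm-formula}
For every character $\chi$ of $G$ the complex $B_\chi$ is acyclic, its maximal cones are exactly the cones marked by $\chi$, and
\[
\Psi(\cO_0\otimes\chi)\simeq\cL_\chi^{-1}\otimes\cK(B_\chi).
\]
\end{theorem}

For $n=3$ the five cases of \cite{CCL} are those in which $B_\chi$ is a vertex, an edge, a longer path, a tripod, or all of $\Sigma$. In general the formula gives the following extension of \cite[Theorem 1.2]{Log}. Write $B\setminus\tau$ for the subcomplex of cones of $B$ which have no vertex in $\tau$.

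\begin{theorem}\label{thm-cases}
Let $\chi$ be a character of $G$.
\begin{enumerate}
\item If $\chi$ marks a single cone $\tau$, then $\Psi(\cO_0\otimes\chi)\simeq\cL_\chi^{-1}\otimes\cO_{E_\tau}$. In no other case is the transform concentrated in degree $0$. A character which marks a divisor marks nothing else.
\item The support of $H^{-j}\Psi(\cO_0\otimes\chi)$ is the union of those $E_\tau$ for which $\widetilde H_{j-1}(B_\chi\setminus\tau)\neq0$. It contains a divisor $E_e$ if and only if $e\in B_\chi$ and the link of $e$ in $B_\chi$ has $\widetilde H_{j-1}\neq0$.
\item The trivial character $\chi_0$ has $B_{\chi_0}=\Sigma$. Its transform is the dualizing complex of the reduced fibre of $Y$ over the origin. For an isolated singularity this is $\cO_Y(\Exc Y)\otimes\cO_{\Exc Y}[n-1]$.
\end{enumerate}
\end{theorem}

The marking also describes the derived categories of the strata.

\begin{theorem}\label{thm-strata}
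Let $E_\tau$ be compact. Then some character marks $\tau$. The bundles $\cL_\chi|_{E_\tau}$, where $\chi$ runs through the characters marking $\tau$ or a cone containing $\tau$, form a full strong exceptional collection on $E_\tau$ when suitably ordered.
\end{theorem}

One feature of dimension three does not persist. For every $n\geq4$, Example \ref{ex-impure} gives a non-trivial character whose transform has two non-zero cohomology sheaves. So a general answer has to be a complex. The singularities in that example are not isolated. We do not decide whether this can happen for an isolated singularity, nor whether one character can mark cones of different dimensions.

The proof compares two descriptions of the Koszul complex of the universal family. As in \cite{CL,Log}, we view it as a cube of line bundles whose maps vanish along reduced divisors. Filtering the cube by torus orbits produces the complexes $K_\tau(\chi)$, which take the place of the sink-source graphs of those papers. A convexity argument (Proposition \ref{prps-key}), combined with Serre duality, gives a vanishing theorem on the strata indexed by $B_\chi$ (Propositions \ref{prps-vanishing} and \ref{prps-faces}). This provides the second description: the homology of $K_\tau(\chi)$ is the cohomology of the link of $\tau$ in $B_\chi$ (Theorem \ref{thm-links}). With these results we can apply the inverse of $\Psi$ to the right hand side of Theorem \ref{thm-formula} term by term. No classification of $G$-graphs or of exceptional divisors is needed.

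\section{Preliminaries}

All (co)homology has complex coefficients. Simplicial complexes contain the empty face, so $\widetilde H_{-1}(\{\emptyset\})=\C$. We call a simplicial complex \emph{acyclic} if all its reduced homology vanishes. We write $C(K)$ for the augmented chain complex of $K$, with a face $I$ in cohomological degree $-|I|$.

\subsection{$G$-$\Hilb\C^n$}

We take $G$ to be diagonal and set $R=\C[x_1,\dots,x_n]$. For $a\in\Z^n$ let $\kappa(a)$ be the character of the Laurent monomial $x^a$. Let $M=\ker\kappa$, and let $N\subset\R^n$ be the dual lattice. We order $\Z^n$ coordinatewise. For $I\subset[n]=\{1,\dots,n\}$ let $\one_I$ be the indicator vector of $I$, and abbreviate $\one_i=\one_{\{i\}}$ and $\one=\one_{[n]}$. Note that $\one\in M$.

The junior simplex $\Delta$ is the convex hull of the coordinate functionals $\varepsilon_1,\dots,\varepsilon_n\in N$. The variety $Y$ is toric for $T=(\C^*)^n/G$. Our assumption says that its fan is the cone over a unimodular triangulation $\Sigma$ of $\Delta$ with vertex set $\mathfrak E=N\cap\Delta$. We have $E_\emptyset=Y$, and we put $k(\tau)=\dim E_\tau=n-|\tau|$. The stratum $E_\tau$ is compact if and only if $\tau$ lies in no proper face of $\Delta$. We then call $\tau$ \emph{interior}.

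We use three standard facts. Write $\RG_0$ for the $T$-invariant part of $\RG$, and let $\cO(\delta)=\cO_Y(\sum\delta(e)E_e)$ for $\delta\colon\mathfrak E\to\Z$, with its natural linearisation.

First, $\RG_0(E_\tau,\cO(\delta))=0$ unless $\delta$ vanishes on $\tau$. Indeed, the one-parameter subgroup $e\in\tau$ fixes $E_\tau$ and acts on the bundle with weight $\pm\delta(e)$. If $\delta$ does vanish on $\tau$, it defines a piecewise linear function on the support $W_\tau$ of the fan of $E_\tau$, and
\begin{equation}\label{eq-toric}
H^j\RG_0(E_\tau,\cO(\delta))=H^j(W_\tau,\{\delta<0\})
=\widetilde H^{j-1}\big((\lk_\Sigma\tau)_{\delta<0}\big).
\end{equation}
The last complex is the full subcomplex of the link on the vertices where $\delta<0$. These identifications are compatible with inclusions $\cO(\delta)\subset\cO(\delta')$; see \cite[\S3.5]{Fulton} and \cite[\S9.1]{CLS}.

Second, let $P\subset\mathfrak E\setminus\tau$, and let $D$ be the restriction of $\sum_{e\in P}E_e$ to $E_\tau$. Since $D$ has simple normal crossings, there is an exact sequence
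\begin{equation}\label{eq-MV}
0\to\cO_{E_\tau}(-D)\to\cO_{E_\tau}\to\bigoplus_{|\rho\setminus\tau|=1}\cO_{E_\rho}\to
\bigoplus_{|\rho\setminus\tau|=2}\cO_{E_\rho}\to\cdots,
\end{equation}
where $\rho$ runs through the cones with $\tau\subset\rho\subset\tau\cup P$.

Third, the ideal sheaf $\omega_\tau$ of the toric boundary of $E_\tau$ is its equivariant canonical bundle. For interior $\tau$, Serre duality reads
\begin{equation}\label{eq-serre}
\RG_0(E_\tau,\cO(\delta)\otimes\omega_\tau)\simeq\RG_0(E_\tau,\cO(-\delta))^\vee[-k(\tau)].
\end{equation}

\subsection{Reid's recipe}

Call a monomial $x^m\in R$ \emph{$\tau$-minimal} if $e(m)\leq e(m')$ for all $e\in\tau$ and all monomials $x^{m'}\in R$ of the same character.

\begin{defn}
The complex $K_\tau(\chi)$ consists of the subsets $I\subset[n]$ such that $\prod_{i\in I}x_i$ divides some $\tau$-minimal monomial of character $\chi$. We say that $\chi$ \emph{marks} $\tau$, or $E_\tau$, if $\widetilde H_{k(\tau)-1}(K_\tau(\chi))\neq0$.
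\end{defn}

The complex $K_\tau(\chi)$ is a variant of the squarefree divisor complex of \cite{BH}. Likewise, $\cK(B)$ is a sheaf version of the labelled chain complexes of \cite{BPS}.

We compare this with the classical recipe; the comparison is not used in the proofs. Let $E_\tau$ be a compact curve, and let $m_1/m_2$ generate $M\cap\tau^\perp$, where $m_1,m_2\in R$ are coprime monomials. The $\tau$-minimal monomials of character $\chi$ form a geometric progression with ratio $m_1/m_2$. Hence $K_\tau(\chi)$ can be disconnected only if they are exactly $m_1$ and $m_2$. By Theorem \ref{thm-strata} the curve does carry a mark, which is therefore the common character of $m_1$ and $m_2$, as in \cite{Reid}. For divisors in dimension three the two recipes agree by Theorem \ref{thm-cases}(1) and \cite[Theorem 1.2]{CCL}. Our recipe also marks each fixed point with $\chi_0$, which classically marks nothing.

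\subsection{$G$-clusters and $G$-graphs}

The $G$-graph of a maximal cone $\sigma$ is the monomial basis of the $G$-cluster at the fixed point $E_\sigma$. It contains one monomial of each character $\chi$, and this monomial generates $\cL_\chi$ on the chart of $\sigma$. The cone $\sigma$ consists of the weights $w\in\R^n_{\geq0}$ for which each of these monomials has the least weight in its character \cite{Nak,CMT}. It follows that the $\tau$-minimal monomials are those which are non-zero on the general $G$-cluster of $E_\tau$.

For $a\in\Z^n$ and $w\in\R^n_{\geq0}$ put
\[
Q_a=\{u\in M: u\leq a\},\qquad h_a(w)=\max_{u\in Q_a}w(u).
\]
The monomials of character $\kappa(a)$ are the $x^{a-u}$ with $u\in Q_a$. So for each maximal cone $\sigma$ a single element of $Q_a$ attains the maximum for all $w\in\sigma$. The equivariant line bundle $\cL_a=\cO(h_a)$ is identified with $\cL_{\kappa(a)}$ by multiplication by $x^a$.

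The function $h_a$ is monotone in $a$, and $h_{a+u}(w)=h_a(w)+w(u)$ for $u\in M$. As $e(\one)=1$ for $e\in\mathfrak E$, we get
\begin{equation}\label{eq-jump}
h_a(e)-h_{a-\one_I}(e)\in\{0,1\}\qquad\text{for all }I\subset[n].
\end{equation}
Taking $u=|G|\one_i$ shows that
\begin{equation}\label{eq-indep}
h_a(e)\text{ does not depend on }a_i\text{ when }e(\one_i)=0.
\end{equation}
Write $a\sim_\tau b$ if $h_a=h_b$ on $\tau$, and set $K_\tau(a)=K_\tau(\kappa(a))$.

\begin{lemma}\label{lemma-K}
We have $I\in K_\tau(a)$ if and only if $a-\one_I\sim_\tau a$. If $\tau$ is not interior, then $K_\tau(a)$ is acyclic.
\end{lemma}
\begin{proof}
By definition, $I\in K_\tau(a)$ if and only if some $u\in Q_{a-\one_I}$ has $e(u)=h_a(e)$ for all $e\in\tau$. A single $u$ attains $h_{a-\one_I}(e)$ for all $e\in\tau$, which gives the first claim. If $e(\one_i)=0$ for all $e\in\tau$, then $K_\tau(a)$ is a cone with apex $i$ by \eqref{eq-indep}.
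\end{proof}

Finally, put
\[
H_\tau(a,b)=\RG_0(E_\tau,\cL_a^{-1}\otimes\cL_b).
\]
This is zero unless $a\sim_\tau b$. If $a\sim_\tau b$ and $a\leq b$, it is $\C$ by \eqref{eq-toric}.

\subsection{The McKay quiver of $G$ and cubes of line bundles}

The lattice $\Z^n$, with arrows $a-\one_i\to a$, covers the McKay quiver. The universal family represents these arrows by the inclusions $\cL_{a-\one_i}\subset\cL_a$.

The functor of \cite{BKR} is $\Phi(\cF)=\bigoplus_\chi\RG(Y,\cL_\chi\otimes\cF)$. We define $\Psi$ to be its left adjoint, so that $\Psi(R\otimes\chi)=\cL_\chi^{-1}$. Both functors, and their adjunction, lift to $T$-equivariant sheaves and $\Z^n$-graded $R$-modules:
\[
\Phi(\cF)_b=\RG_0(Y,\cL_b\otimes\cF),\qquad\Psi(R(-a))=\cL_a^{-1}.
\]
Here $R(-a)$ is free on a generator of degree $a$. The one-dimensional module $\C_a$ in degree $a$ lifts $\cO_0\otimes\kappa(a)$.

Let $\cT_a$ be the Koszul complex with $\bigoplus_{|I|=j}\cL_{a-\one_I}$ in degree $-j$. For equivariant $\cF$ put
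\[
\beta_a(\cF)=\RG_0(Y,\cF\otimes\cT_a)=\big(\Phi(\cF)\otimes^{\mathbf L}_R\C\big)_a .
\]
This records the generators of degree $a$ in a minimal free resolution of $\Phi(\cF)$. Filtering that resolution by the degrees of its generators, we see that $\Phi(\cF)$ is a finite iterated extension of the objects $\beta_a(\cF)\otimes R(-a)$.

Let $\cT_a^\tau\subset\cT_a|_{E_\tau}$ be the subcomplex of terms with $I\in K_\tau(a)$. If $b\sim_\tau a$, the other terms have $H_\tau(b,a-\one_I)=0$. Hence
\begin{equation}\label{eq-beta}
\beta_a(\cL_b^{-1}|_{E_\tau})=\RG_0(E_\tau,\cL_b^{-1}\otimes\cT_a^\tau)\qquad\text{for }b\sim_\tau a.
\end{equation}

\begin{lemma}\label{lemma-filtration}
The complex $\cT_a^\tau$ has an equivariant filtration with one factor $\cL_a\otimes\omega_\rho\otimes C(K_\rho(a))$ for each cone $\rho\supset\tau$.
\end{lemma}
\begin{proof}
Let $\mathcal J_p\subset\cO_{E_\tau}$ be the ideal of the union of the orbits of dimension less than $p$. Then $\mathcal J_p/\mathcal J_{p+1}$ is the sum of the $\omega_\rho$ with $\rho\supset\tau$ and $k(\rho)=p$. On the chart of $E_\tau$ given by a maximal cone $\sigma\supset\rho$, the coordinates are indexed by $\sigma\setminus\tau$, and $\omega_\rho$ is spanned by the monomials with support exactly $\sigma\setminus\rho$.

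By \eqref{eq-jump}, the term of $\cL_a^{-1}\otimes\cT_a^\tau$ indexed by $I$ is the ideal of a reduced toric divisor of $E_\tau$. It contains all of the above monomials if $a-\one_I\sim_\rho a$, and none of them otherwise. By Lemma \ref{lemma-K}, intersecting each term with the ideals $\mathcal J_p$ gives the required filtration.
\end{proof}

\section{Main results}

\begin{prps}\label{prps-key}
Suppose that $c_i>b_i$ and that $h_c\leq h_b$ on $\tau$. Then the natural map $H_\tau(b,c-\one_i)\to H_\tau(b,c)$ is an isomorphism.
\end{prps}
\begin{proof}
Let $P=\{e\in\mathfrak E:h_{c-\one_i}(e)<h_c(e)\}$. We claim that $H_\rho(b,c)=0$ for every cone $\rho$ which meets $P$.

We may assume that $b\sim_\rho c$. Let $Q_c^\rho$ be the set of $u\in Q_c$ with $e(u)=h_c(e)$ for all $e\in\rho$, and define $Q_b^\rho$ in the same way. The piecewise linear function of $(\cL_b^{-1}\otimes\cL_c)|_{E_\rho}$ is
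\[
\delta(w)=\max_{u\in Q_c^\rho}w(u)-\max_{u\in Q_b^\rho}w(u),
\qquad w\in W_\rho=(\R^n_{\geq0}+\R\rho)/\R\rho .
\]
Choose $e\in\rho\cap P$. By \eqref{eq-indep} we have $e(\one_i)>0$, so $W_\rho$ is stable under translation by $\R\varepsilon_i$. No element of $Q_c^\rho$ lies in $Q_{c-\one_i}$, because $e\in P$. So every element of $Q_c^\rho$ has $i$-th coordinate $c_i$, while every element of $Q_b^\rho$ has $i$-th coordinate at most $c_i-1$. Therefore
\[
\delta(w+t\varepsilon_i)\geq\delta(w)+t\qquad\text{for }t\geq0 .
\]
Thus $\delta$ maps each line in direction $\varepsilon_i$ homeomorphically onto $\R$. Sliding along these lines shows that the inclusion $\{\delta<0\}\subset W_\rho$ is a homotopy equivalence. The claim follows from \eqref{eq-toric}.

Suppose $\tau$ contains some $e\in P$. Then the target of our map vanishes by the claim, and its source vanishes because $h_{c-\one_i}(e)<h_c(e)\leq h_b(e)$. Suppose instead that $\tau$ misses $P$. By \eqref{eq-jump}, our map is induced by the first arrow of \eqref{eq-MV}, twisted by $\cL_b^{-1}\otimes\cL_c$. The later terms of that sequence contribute zero by the claim.
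\end{proof}

\begin{cor}\label{cor-key}
If $a\sim_\tau b$ and $a\not\leq b$, then $\beta_a(\cL_b^{-1}|_{E_\tau})=0$.
\end{cor}
\begin{proof}
This is the total complex of the cube formed by the $H_\tau(b,a-\one_I)$. Choose $i$ with $a_i>b_i$. Proposition \ref{prps-key}, applied to $c=a-\one_I$ with $i\notin I$, shows that every edge of the cube in direction $i$ is a quasi-isomorphism.
\end{proof}

The fibre dimension hypothesis of \cite{BKR} may fail for $n\geq4$, so we prove the next statement directly. The second half of the proof is the usual Calabi--Yau argument, as in \cite{BKR}.

\begin{prps}\label{prps-equiv}
We have $\Phi(\cL_b^{-1})=R(-b)$ for all $b$. The functors $\Phi$ and $\Psi$ are mutually inverse equivalences, and so are their equivariant lifts.
\end{prps}
\begin{proof}
For the first claim we must show that $H_\emptyset(b,c)=0$ when $b\not\leq c$. Let $J=\{j:c_j\geq b_j\}$, and let $\Delta'$ be the face of $\Delta$ spanned by the $\varepsilon_i$ with $i\notin J$. It is non-empty. By Proposition \ref{prps-key}, increasing $c_j$ for $j\in J$ does not change $H_\emptyset(b,c)$. We may therefore assume that $h_c(e)>h_b(e)$ for all vertices $e\notin\Delta'$. For $e\in\Delta'$, monotonicity and \eqref{eq-indep} give $h_c(e)\leq h_{b-\one}(e)<h_b(e)$. So the complex in \eqref{eq-toric} is a triangulation of $\Delta'$, which is acyclic.

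It follows that the unit $\mathrm{id}\to\Phi\Psi$ is an isomorphism. Let $y\in Y$, and let $\cG$ be the cone of the counit $\Psi\Phi\cO_y\to\cO_y$. Then $\Phi\cG=0$, so $\Hom^\bullet(\Psi\Phi\cO_y,\cG)=0$. Both functors are $R^G$-linear, so these objects are supported on a fibre of $Y\to\C^n/G$. As $\omega_Y$ is trivial, Serre duality gives $\Hom^\bullet(\cG,\Psi\Phi\cO_y)=0$. Thus $\cO_y\simeq\Psi\Phi\cO_y\oplus\cG$. The first summand is non-zero, so $\cG=0$.

Now any $\cF$ with $\Phi\cF=0$ has $\Hom^\bullet(\cO_y,\cF)=0$ for all $y$, and hence is zero. This applies to the cone of the counit at any object. Finally, the equivariant unit and counit are isomorphisms because they become so on forgetting the action.
\end{proof}

In particular, $\beta_a(\cL_b^{-1})$ is $\C$ if $a=b$ and zero otherwise.

\begin{prps}\label{prps-vanishing}
If $K_\tau(a)$ is not acyclic, then $H_\tau(a,b)=0$ whenever $a\not\leq b$.
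\end{prps}
\begin{proof}
We use descending induction on $|\tau|$, and we may assume that $a\sim_\tau b$. Apply $\RG_0(\cL_b^{-1}\otimes-)$ to the filtration of Lemma \ref{lemma-filtration}. The factor indexed by $\rho$ gives zero if $K_\rho(a)$ is acyclic. Otherwise $\rho$ is interior by Lemma \ref{lemma-K}, and by \eqref{eq-serre} the factor gives
\[
C(K_\rho(a))\otimes H_\rho(a,b)^\vee[-k(\rho)].
\]
For $\rho\supsetneq\tau$ this is zero by induction. The whole complex gives zero by \eqref{eq-beta} and Corollary \ref{cor-key}. So the factor $\rho=\tau$ gives zero as well. Since $K_\tau(a)$ is not acyclic, $H_\tau(a,b)=0$.
\end{proof}

Let $B_a$ be the set of all faces of those cones $\rho$ for which $K_\rho(a)$ is not acyclic. Theorem \ref{thm-links} will show that $B_a=B_{\kappa(a)}$. By Lemma \ref{lemma-filtration},
\begin{equation}\label{eq-exact}
\cT_a^\tau\text{ is exact if }\tau\notin B_a .
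\end{equation}
As $\beta_a(\cL_a^{-1})\neq0$, we have $\emptyset\in B_a$. The next result extends Proposition \ref{prps-vanishing} to every cone of $B_a$.

\begin{prps}\label{prps-faces}
Let $\tau\in B_a$ and $b\sim_\tau a$. Then the restriction maps
\[
\beta_b(\cL_a^{-1})\to\beta_b(\cL_a^{-1}|_{E_\tau})\qquad\text{and}\qquad
H_\emptyset(a,b)\to H_\tau(a,b)
\]
are isomorphisms.
\end{prps}
\begin{proof}
Let $\cF$ be the kernel of $\cL_a^{-1}\to\cL_a^{-1}|_{E_\tau}$. The first assertion says that $\beta_c(\cF)=0$ for all $c\sim_\tau a$. Suppose this fails, and choose $c$ maximal among the finitely many counterexamples.

Then $\tau\in B_c$. If $c=a$, this is our hypothesis. If $c\neq a$, then $\beta_c(\cL_a^{-1})=0$, so $\beta_c(\cL_a^{-1}|_{E_\tau})\neq0$, and we apply \eqref{eq-beta} and \eqref{eq-exact}. Choose $\rho\supset\tau$ with $K_\rho(c)$ not acyclic, and consider the exact functor
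\[
\lambda(\cG)=\RG_0(Y,\cG\otimes^{\mathbf L}\cL_c\otimes\omega_\rho).
\]
We compute $\lambda(\cF)$ in two ways.

By Proposition \ref{prps-equiv}, $\cF\simeq\Psi\Phi\cF$ is a finite iterated extension of the objects $\beta_d(\cF)\otimes\cL_d^{-1}$ with $d\in\Z^n$. By \eqref{eq-serre} we have $\lambda(\cL_d^{-1})=H_\rho(c,d)^\vee[-k(\rho)]$. By Proposition \ref{prps-vanishing} this is zero unless $d\geq c$ and $d\sim_\rho c$. Any such $d$ satisfies $d\sim_\tau a$, so by maximality only $d=c$ contributes. Hence $\lambda(\cF)\simeq\beta_c(\cF)[-k(\rho)]\neq0$.

On the other hand, the Koszul complex resolves $\cF$ by the bundles $\cL_a^{-1}(-D_\nu)$ with $\emptyset\neq\nu\subset\tau$. The divisor of $\cL_c\otimes\cL_a^{-1}(-D_\nu)$ has coefficient $-1$ at each $e\in\nu\subset\rho$. So $\lambda$ kills each of these bundles, and $\lambda(\cF)=0$. This contradiction proves the first assertion.

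For the second we need $\Phi(\cF)_b=0$. It suffices to show that $\beta_c(\cF)=0$ for all $c\leq b$. We have just done this for $c\sim_\tau a$. Any other $c\leq b$ has $h_c(e)<h_a(e)$ for some $e\in\tau$. Then $H_\tau(a,c-\one_I)=0$ for all $I$, and $c\neq a$. So $\beta_c$ kills both $\cL_a^{-1}|_{E_\tau}$ and $\cL_a^{-1}$.
\end{proof}

Combining this with \eqref{eq-beta} and \eqref{eq-exact} gives
\begin{equation}\label{eq-indicator}
\beta_a(\cL_a^{-1}|_{E_\rho})=
\begin{cases}\C&\text{if }\rho\in B_a,\\0&\text{if }\rho\notin B_a.\end{cases}
\end{equation}
Each copy of $\C$ is identified with $\beta_a(\cL_a^{-1})$ by restriction, so the restriction maps between them are identities. The functor $\beta_a(\cL_a^{-1}\otimes-)$ therefore turns the resolutions \eqref{eq-MV} into simplicial cochain complexes.

\begin{theorem}\label{thm-links}
For every interior cone $\tau\in B_a$ and every $j$,
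\[
\widetilde H_{j-1}(K_\tau(a))\simeq\widetilde H^{k(\tau)-j-1}(\lk_{B_a}\tau).
\]
The cones marked by $\kappa(a)$ are exactly the maximal cones of $B_a$. Thus $B_a=B_{\kappa(a)}$.
\end{theorem}
\begin{proof}
We compute $\beta_a(\cL_a^{-1}\otimes\omega_\tau)$. By \eqref{eq-serre}, the term of $\cT_a$ indexed by $I$ contributes $H_\tau(a-\one_I,a)^\vee[-k(\tau)]$. This is $\C[-k(\tau)]$ if $I\in K_\tau(a)$ and zero otherwise, and the inclusions induce identities on the non-zero terms. So we obtain $C(K_\tau(a))[-k(\tau)]$. Alternatively, resolve $\omega_\tau$ by \eqref{eq-MV} with $P=\mathfrak E\setminus\tau$. By \eqref{eq-indicator}, the cohomology in degree $p$ is $\widetilde H^{p-1}(\lk_{B_a}\tau)$. Taking $p=k(\tau)-j$ gives the formula.

For $j=k(\tau)$ the right hand side is non-zero exactly when the link is $\{\emptyset\}$, that is, when $\tau$ is maximal in $B_a$. It remains to note that every marked cone, and every maximal cone of $B_a$, has $K_\tau(a)$ not acyclic. Such a cone is an interior cone of $B_a$.
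\end{proof}

We need one more consequence of \eqref{eq-indicator}. For $P\subset\mathfrak E$ let $B_a[P]$ be the subcomplex of cones of $B_a$ with all vertices in $P$.

\begin{lemma}\label{lemma-tight}
Let $b\geq a$ with $b\neq a$, and let $P=\{e:h_b(e)>h_a(e)\}$. Then $B_a[P]$ is acyclic.
\end{lemma}
\begin{proof}
Let $D=\sum_{e\in P}E_e$, so that $\cL_b^{-1}\subset\cL_a^{-1}(-D)$. After twisting by $\cL_{a-\one_I}$, both bundles have negative coefficients on the same set of vertices, namely $P\cup\{e:h_{a-\one_I}(e)<h_a(e)\}$. Hence \eqref{eq-toric} gives
\[
\beta_a(\cL_a^{-1}(-D))\simeq\beta_a(\cL_b^{-1})=0 .
\]
By \eqref{eq-MV} with $\tau=\emptyset$ and by \eqref{eq-indicator}, the left hand side is the augmented cochain complex of $B_a[P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Let $\chi=\kappa(a)$. The statement on maximal cones is in Theorem \ref{thm-links}. Acyclicity is Lemma \ref{lemma-tight} for $b=a+\one$.

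Put $\mathcal X=\cL_a^{-1}\otimes\cK(B_a)$. We compute $\Phi(\mathcal X)_b$ from its terms
\[
V_\tau=\RG_0\big(Y,\cL_b\otimes\cL_a^{-1}(-D_\tau)\big),\qquad\tau\in B_a .
\]

Suppose that $a\not\leq b$. By \eqref{eq-MV}, $V_\tau$ is an iterated extension of shifts of the $H_\nu(a,b)$ with $\nu\subset\tau$. Each such $\nu$ lies in $B_a$, so these vanish by Propositions \ref{prps-faces} and \ref{prps-equiv}. Thus $\Phi(\mathcal X)_b=0$.

Suppose that $a\leq b$, and let $P=\{e:h_b(e)>h_a(e)\}$. The bundle defining $V_\tau$ has negative coefficients exactly on $\tau\setminus P$, which is a simplex or is empty. By \eqref{eq-toric}, $V_\tau$ is spanned by the constant function if $\tau\subset P$, and is zero otherwise. Hence $\Phi(\mathcal X)_b\simeq C(B_a[P])$. For $b\neq a$ this is exact by Lemma \ref{lemma-tight}. For $b=a$ it is $\C$ in degree $0$.

We conclude that $\Phi(\mathcal X)\simeq\C_a$, and so $\Psi(\C_a)\simeq\mathcal X$.
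\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cases}]
Write $B=B_\chi$.

Proof of (2). On the affine toric open set of a cone $\rho$, the complex $\cK(B)$ is graded by $\rho^\vee\cap M$. Its piece of degree $u$ is $C(B\setminus\tau)$, where $\tau=\{e\in\rho:e(u)=0\}$. Every face $\tau$ of $\rho$ occurs in this way. The support of $H^{-j}\cK(B)$ is closed and $T$-invariant, so it contains $E_\rho$ exactly when it meets this open set. This happens exactly when $\widetilde H_{j-1}(B\setminus\tau)\neq0$ for some $\tau\subset\rho$, which is the first claim. For the second, recall that $B$ is acyclic. If $e\notin B$, then $B\setminus e=B$. If $e\in B$, the Mayer--Vietoris sequence gives $\widetilde H_\bullet(B\setminus e)\simeq\widetilde H_\bullet(\lk_Be)$.

Proof of (1). If $\chi$ marks only $\tau$, then $\cK(B)$ is the Koszul resolution of $\cO_{E_\tau}$. Conversely, suppose that $\cK(B)$ is concentrated in degree $0$. Then $H^0\cK(B)\neq0$, so the divisors $E_e$ with $e\in B$ have a common point. Hence the vertices of $B$ form a cone $\rho$. If $\rho\notin B$, choose a minimal $\nu\subset\rho$ which is not in $B$. Then $|\nu|\geq2$, and $B\setminus(\rho\setminus\nu)$ is the boundary of $\nu$. By (2) there is cohomology in degree $1-|\nu|<0$, a contradiction. So $\rho$ is the only maximal cone of $B$. Finally, a marked vertex is an isolated point of the connected complex $B$, and so is all of it.

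Proof of (3). For interior $\tau$ the only $\tau$-minimal invariant monomial is $1$, so $K_\tau(0)=\{\emptyset\}$. Hence $B_{\chi_0}=\Sigma$. Let $F$ be the reduced union of the compact strata, which is the reduced fibre over the origin. The ideals $\cL_{-\one_i}\subset\cO_Y$ vanish on $F$ by Lemma \ref{lemma-K}, so we have a map $\cT_0\to\cO_F$. It is a quasi-isomorphism on each factor of the filtration of Lemma \ref{lemma-filtration}, again by Lemma \ref{lemma-K}.

Applying $\Psi$ to the Koszul resolution of $\C_0$ gives a complex with $\cL_{\one_I}^{-1}$ in degree $-|I|$. This is $\cT_\one^\vee[n]$. After forgetting the torus action we have $\cT_\one\simeq\cT_0$. So the transform is $\mathbf R\mathcal Hom(\cO_F,\cO_Y)[n]$, the dualizing complex of $F$. For an isolated singularity $F$ is the divisor $\Exc Y$, and this complex is $\cO_F(F)[n-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strata}]
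All bundles in this proof are restricted to $E_\tau$. Let $S=\{\chi:\tau\in B_\chi\}$. Write $\kappa(a)\preceq\kappa(b)$ whenever $a\leq b$ and $a\sim_\tau b$. Translation by $M$ shows that this relation is transitive. If $a\leq b$, $a\sim_\tau b$ and $b-a\in M$, then $e(b-a)=0$ for all $e\in\tau$, and so $a=b$ because $\tau$ is interior. Thus $\preceq$ is a partial order on characters.

For $\chi=\kappa(a)\in S$ and any character $\psi$ we have
\[
\mathbf R\Hom(\cL_\chi,\cL_\psi)=\bigoplus_{\kappa(b)=\psi}H_\tau(a,b).
\]
By Propositions \ref{prps-faces} and \ref{prps-equiv}, the summand is $\C$ if $a\leq b$ and $a\sim_\tau b$, and is zero otherwise. So the $\cL_\chi$ with $\chi\in S$ form a strong exceptional collection in any order refining $\preceq$.

The tautological bundles generate $D(Y)$, since their duals do. Hence their restrictions have zero right orthogonal in $D(E_\tau)$. If $\kappa(a)\notin S$, the exact complex $\cT_a^\tau$ resolves $\cL_a$ by tautological bundles of strictly smaller characters. By induction on $\preceq$, our collection generates all the restrictions. It is therefore full.

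Now let $\chi=\kappa(a)$ be maximal in $S$, and let $\psi\in S$. By \eqref{eq-beta} and Proposition \ref{prps-faces}, $\mathbf R\Hom(\cL_\psi,\cT_a^\tau)$ is $\C$ for $\psi=\chi$ and zero otherwise. By Serre duality and maximality, the same holds with $\cL_\chi\otimes\omega_\tau[k(\tau)]$ in place of $\cT_a^\tau$. Under the tilting equivalence of the collection, these two objects correspond to the same simple module, so they are isomorphic. Comparing them on the open orbit gives $\widetilde H_{k(\tau)-1}(K_\tau(a))=\C$. Thus $\chi$ marks $\tau$.
\end{proof}

We finish with two examples. The first is a family of isolated singularities, for which $Y$ was shown to be crepant by Sebestean \cite{Seb}.

\begin{exmpl}\label{ex-binary}
Let $r=2^n-1$ and $G=\frac1r(1,2,\dots,2^{n-1})$. Read indices modulo $n$, and define $e_j\in\mathfrak E$ by $e_j(\one_{j+i})=2^i/r$ for $0\leq i<n$. A non-empty set $A$ of indices cuts $\Z/n$ into arcs $[j,j+\ell_j)$ with $j\in A$. The monomials $\prod_{j\in A}x_j^{m_j}$ with $0\le m_j<2^{\ell_j}$, omitting the largest, represent each character once. Their weights are less than $1$ at the points $e_j$ ($j\in A$) and $\varepsilon_i$ ($i\notin A$), so they are minimal there. Pairing with the invariants $x_j^{2^{\ell_j}}/x_{j+\ell_j}$ shows that these $n$ points are independent. We obtain $r$ lattice simplices with distinct $G$-graphs. As $\Delta$ has normalised volume $r$, they form $\Sigma$.

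The characters are $\chi_I=\kappa(\one_I)$ for $I\subsetneq[n]$. An interior cone has the form
\[
\tau=\{e_j:j\in A\}\cup\{\varepsilon_i:i\notin A\cup I\}
\]
with $A\neq\emptyset$ disjoint from $I$, and then $k(\tau)=|I|$. We have $h_a(e_j)=\lfloor e_j(a)\rfloor$ and $h_a(\varepsilon_i)=a_i$. So Lemma \ref{lemma-K} says that $J\in K_\tau(\chi_I)$ if and only if $J\subset A\cup I$ and $e_j(\one_J)\leq e_j(\one_I)$ for all $j\in A$. Comparing binary expansions, the inequalities hold exactly when $J$ omits an element of $A\cup I$ from every arc. So $K_\tau(\chi_I)$ is a join of boundaries of simplices, a sphere of dimension $|I|-1$, and $\chi_I$ marks $\tau$. Since $E_\tau$ has $2^{|I|}$ fixed points, the collection of Theorem \ref{thm-strata} is exhausted by the $\chi_{I'}$ with $I'\subset I$. Hence there are no further marks.

Thus $B_{\chi_I}$ is the join of the pairs of points $\{e_j\},\{\varepsilon_j\}$ for $j\notin I$, with the facet $\{\varepsilon_j:j\notin I\}$ removed. Put $X=\sum_{j\notin I}E_{\varepsilon_j}$ and $Z=\sum_{j\notin I}E_{e_j}$. As $E_{e_j}$ and $E_{\varepsilon_j}$ are disjoint, the complex $\cK$ of the whole join is quasi-isomorphic to $\cO_Y(-X-Z)[n-|I|]$. The removed facet is its quotient $\cO_Y(-X)[n-|I|]$, and the induced map is the inclusion. Therefore
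\[
\Psi(\cO_0\otimes\chi_I)\simeq\cL_{\chi_I}^{-1}(-X)\otimes\cO_Z\,[n-|I|-1].
\]
\end{exmpl}

\begin{exmpl}\label{ex-impure}
Let $G=\frac1{12}(1,1,4,6)$. Let $\Sigma'$ be the triangulation, with six triangles, of the $G'$-Hilbert scheme for $G'=\frac16(1,2,3)$. Embed it in the slice $w_1=w_2$ of $\Delta$ by $(p,q,s)\mapsto(\frac p2,\frac p2,q,s)$. This map takes lattice points to lattice points. Joining each triangle $t$ to $\varepsilon_1$ and to $\varepsilon_2$ cuts $\Delta$ into $12=|G|$ lattice simplices, which are therefore unimodular.

On the join of $t$ and $\varepsilon_1$, replacing $x_1$ by $x_2$ does not increase weights. So the monomials $m(x_2^2,x_3,x_4)$ and $x_2\,m(x_2^2,x_3,x_4)$, with $m$ in the $G'$-graph of $t$, are minimal there. The same holds with $1$ and $2$ exchanged. These twelve $G$-graphs are distinct, so our triangulation is $\Sigma$, and $Y$ is a crepant resolution.

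Let $\chi$ be the character of $x_1$. Every monomial of character $\chi$ is divisible by $x_1$ or $x_2$. So for interior $\tau$ the complex $K_\tau(\chi)$ is two points if $\tau\in\Sigma'$, and one point otherwise. Hence $\chi$ marks the six triangles, and $B_\chi=\Sigma'$.

Deleting the interior vertex $\frac16(1,2,3)$ from $\Sigma'$ leaves a complex with $\widetilde H_1\neq0$. Moreover, $\Sigma'$ contains the triangle with vertices $(1,0,0)$, $\frac16(4,2,0)$ and $\frac16(3,0,3)$, which belongs to the $G'$-cluster with ideal $(x,y^3,z^2)$. Deleting the edge formed by the last two vertices isolates the first, so it leaves a complex with $\widetilde H_0\neq0$. By Theorem \ref{thm-cases}(2),
\[
H^{-2}\Psi(\cO_0\otimes\chi)\neq0\qquad\text{and}\qquad H^{-1}\Psi(\cO_0\otimes\chi)\neq0 .
\]
Thus the behaviour found in \cite{CCL} for the trivial character of $G'$ occurs for a non-trivial character of $G$. Letting $G$ act trivially on $n-4$ further coordinates gives the same conclusion for every $n\geq4$.
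\end{exmpl}

\end{document}
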